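\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Nn}{\mathcal N}
\newcommand{\be}{\mathbf e}
\newcommand{\Kg}{K_0^{\mathrm{gr}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}
\title[Graded K-theory and twists of prime order]{Graded K-theory classifies Leavitt path algebras of finite graphs up to a twist of prime order}
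\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara and Pardo proved that the pointed graded Grothendieck group determines the Leavitt path algebra of a finite essential graph up to a deformation by a locally inner automorphism of its degree zero component. By work of Bilich and Dor-On, some deformation is necessary. We prove that, for all finite graphs, it can be taken to be the Zhang twist by a graded automorphism $\theta$ of the whole algebra with $\Kg(\theta)=\id$ and $\theta^p=\id$, where $p$ is any sufficiently large prime. No fixed order works for all graphs.
\end{abstract}

\maketitle

\section{Introduction}

The Leavitt path algebra $L(E)$ of a graph $E$ \cite{AA,AMP} is $\Z$-graded, and its graded structure is closely tied to the shift of finite type defined by $E$. Hazrat \cite{Haz} conjectured that the ordered $\Z[t,t^{-1}]$-module $\Kg(L(E))$, pointed by the class of $L(E)$, determines $L(E)$ up to graded isomorphism. For finite essential graphs, that is, those without sources or sinks, the unpointed module is a complete invariant of shift equivalence.

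Ara and Pardo \cite[Theorem 4.1]{AP} showed that two finite essential graphs $E,F$ have isomorphic pointed invariants if and only if $L(F)$ is graded isomorphic to a deformation $L^g(E)$, where $g$ is a locally inner automorphism of $L(E)_0$. Their $g$ comes from an infinite intertwining and is defined only in degree zero. A general deformation of this kind need not even be finitely generated \cite[Remark 4.8]{AP}. Later, Arnone \cite{Arn1} and Va\v s \cite{Vas} lifted maps of the invariant to graded homomorphisms, and Arnone \cite{Arn2} obtained a classification up to graded homotopy for primitive graphs. Equivalences and isomorphisms were constructed under additional compatibility conditions in \cite{ART,BDHR}. The conjecture itself is false. Bilich and Dor-On \cite{BD} proved that, for finite essential graphs, graded Morita equivalence amounts to strong shift equivalence, and deduced counterexamples from those of Kim and Roush \cite{KR}. So the deformation cannot be removed, and one may ask how mild it can be made.

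In this paper we show that a symmetry of prime order is enough. If $E$ and $F$ are arbitrary finite graphs with isomorphic pointed invariants, then for every sufficiently large prime $p$ there is a graded automorphism $\theta$ of $L(E)$ such that
\[
\theta^p=\id,\qquad \Kg(\theta)=\id,\qquad L(E)^\theta\cong_{\mathrm{gr}}L(F)
\]
(Theorem \ref{main}). Here $L(E)^\theta$ is the Zhang twist, whose product is $a*b=a\,\theta^{\deg a}(b)$. For essential graphs $L(E)^\theta=L^g(E)$ with $g=\theta|_{L(E)_0}$. Thus the automorphism of Ara and Pardo can be chosen to have finite order and to extend to $L(E)$, and their hypothesis on the graphs can be dropped. Any finite set of primes may have to be excluded (Proposition \ref{sharp}). We also obtain a dynamical statement: if two shifts of finite type are shift equivalent, then one is conjugate to the composition of the other with an inert automorphism of order dividing $p$ (Corollary \ref{dyn}).

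Several of our tools have a history. Positive equivalence of polynomial matrices is due to Kim, Roush and Wagoner \cite{KRW} and to Boyle and Wagoner \cite{BW}. Periodic orbits are split off a loop graph in \cite{KOR,BBG}, and a reduction from reducible to irreducible shifts appears in \cite{KRred}. Rings of convergent integral power series were studied by Harbater \cite{Har}, whose rounding argument we adapt to matrices. Wagoner \cite{Wag} brought $K_2$ of truncated polynomial rings into the study of strong shift equivalence. Twists of Leavitt path algebras by graph automorphisms were identified by Nam and Srivastava \cite{NS}. The gap between shift equivalence and strong shift equivalence of primitive matrices is also studied in the recent preprint \cite{Dec}, which we do not use.

Section \ref{prelim} fixes the notation, and Section \ref{matrix} translates graded equivalences and twists into operations on matrices. In Section \ref{mainsec} we state the main theorem and reduce it to a statement about irreducible matrices. That statement is proved in Section \ref{irred}. Section \ref{last} treats the order of the twist and the application to dynamics.

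\section{Preliminaries}\label{prelim}

We fix a field $K$ and follow \cite{AP} for graphs and Leavitt path algebras. Modules are right modules. The shift is $X(k)_n=X_{n+k}$, and $t$ acts on $\Kg$ by $t[X]=[X(-1)]$. Isomorphisms of ordered $\Z[t^{\pm1}]$-modules preserve the order in both directions. Inequalities between polynomials, series and matrices are meant coefficientwise. We write $[\phi]_{<k}$ for the part of $\phi$ of degree less than $k$, $\be_i$ for a standard basis row, and $e_{ij}(\xi)$ for the elementary matrix with entry $\xi$ in position $(i,j)$, $i\neq j$.

A \emph{presentation} consists of a finite set $V$ of vertices, a subset $V_\reg$ of \emph{regular} vertices, and a $V_\reg\times V$ matrix $M$ over $\Z[t]$. The other vertices are \emph{sinks}. We put $Q=I-M$, where $I$ has rows $\be_i$, $i\in V_\reg$, and we refer to the presentation by either matrix. Let $\D(M)$ be the quotient of $\Z[t^{\pm1}]^V$ by the row space of $Q$. The subscript $\reg$ restricts a vector or a matrix to its regular columns. The presentation is \emph{strict} if $M(0)=0$. It is \emph{positive} if $M\ge0$ and $M_\reg(0)$ is nilpotent; then $\D(M)$ is ordered by the classes of nonnegative vectors.

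A positive presentation is a graph with one edge of length $d$ from $i$ to $j$ for each monomial $t^d$ of $M_{ij}$, counted with multiplicity. Let $L(M)$ be its Leavitt path algebra, graded by length, with the relation $v=\sum_{s(e)=v}ee^*$ imposed at every regular vertex, even if the sum is empty. A finite graph $E$ is a strict positive presentation whose edges have length one. We use the following two facts \cite[Proposition 5.7 and Corollary 5.8]{AHLS}:
\begin{itemize}
\item[(K1)] $\be_v\mapsto[vL(E)]$ is an isomorphism of ordered modules $\D(E)\to\Kg(L(E))$;
\item[(K2)] finitely generated graded projective $L(E)$-modules with the same class are isomorphic.
\end{itemize}

Let $M$ be positive and let $z\ge0$ be a polynomial row. Replace a term $t^d\be_j$ of $z$, with $j$ regular and $d<k$, by $t^d\be_jM$, and repeat as long as possible. The process stops at the \emph{$k$-expansion}
\[
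z-\big[z_\reg Q_\reg^{-1}\big]_{<k}\,Q\ \ge0 .
\]

\begin{lem}\label{expand}
Two nonnegative polynomial rows have the same class in $\D(M)$ if and only if their $k$-expansions agree for all large $k$. The group $\D(M)$ is partially ordered and has the Riesz interpolation property.
\end{lem}
\begin{proof}
If $z-z'=\xi Q$, then $\xi=(z-z')_\reg Q_\reg^{-1}$, so the expansions agree for $k>\deg\xi$. The converse is clear. Expansion is additive. Hence the positive cone inherits from the free monoid of nonnegative rows the absence of nonzero invertible elements and the refinement property, which is equivalent to interpolation.
\end{proof}

Let $\theta$ be a graded automorphism of a graded algebra $R$. A graded $R$-module $X$ becomes a graded $R^\theta$-module $X^\theta$ under $x*b=x\,\theta^{\deg x}(b)$, and this is an equivalence of categories \cite{Zh}. It sends $eR$ to $e*R^\theta$ for idempotents $e\in R_0$. Moreover $X(1)^\theta=(X_{\theta^{-1}})^\theta(1)$, where the subscript denotes restriction of scalars. Therefore, if $\Kg(\theta)=\id$, we obtain an identification of pointed ordered modules
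\begin{equation}\label{zhang}
\Kg(R)=\Kg(R^\theta).
\end{equation}

\section{Matrix forms of graded equivalences and twists}\label{matrix}

A \emph{move} is a renaming of vertices, one of the following operations, or the inverse of one. Both ends are required to be positive presentations.
\begin{itemize}
\item[(R)] $Q\mapsto e_{ij}(t^d)Q$, with $i,j$ regular and $d\ge0$.
\item[(C)] $Q\mapsto Qe_{ij}(t^d)$, with $i$ regular and $d\ge0$.
\item[(Z)] $Q\mapsto Q\oplus1$, the new vertex being regular.
\item[(S)] Multiplication of the column of a sink $w$ by $t$.
\end{itemize}
In (R) and (C), positivity forces $M_{ij}\ge t^d$. Each move induces an isomorphism of ordered modules. It is given by $\be_i\mapsto\be_i+t^d\be_j$ in (C) and by $\be_w\mapsto t\be_w$ in (S), and all other generators are fixed. A composition of such isomorphisms will be called \emph{strong}.

\begin{lem}\label{poly}
Let $M$ be positive and let $\xi\ge0$ be a polynomial. If $M_{ij}\ge\xi(1-M_{jj})$, then $e_{ij}(\xi)Q$ is obtained from $Q$ by moves. If $M_{ij}\ge\xi(1-M_{ii})$, the same holds for $Qe_{ij}(\xi)$.
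\end{lem}
\begin{proof}
Use the monomials of $\xi$ in order of increasing degree. If $\xi'$ is a partial sum of degree $d$, only the entry $M_{ij}-\xi'+\xi'M_{jj}$ could fail to be nonnegative. Since $M_{jj}(0)=0$, it dominates $M_{ij}-\xi(1-M_{jj})$ in degrees at most $d$, and it has no negative term in higher degrees. New edges of length zero come from old paths of length zero, so nilpotency is preserved. Columns are treated in the same way.
\end{proof}

In particular, a regular vertex $j$ with $M_{jj}=0$ can be \emph{eliminated}: clear its column by (R), clear its row by (C), and remove it. This replaces $M_{ik}$ by $M_{ik}+M_{ij}M_{jk}$ and fixes the remaining generators. Conversely, we may subdivide edges and add sources.

\begin{lem}\label{morita}
A strong isomorphism $\Psi\colon\D(M)\to\D(M')$ is induced by a $K$-linear equivalence between the categories of graded modules over $L(M)$ and $L(M')$ which commutes with the shifts. Hence \textup{(K1)} and \textup{(K2)} hold for every presentation joined to a finite graph by moves.
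\end{lem}
\begin{proof}
The defining relations say that a graded $L(M)$-module is a family of graded vector spaces $X_v$ together with isomorphisms
\[
\varphi_v\colon X_v\to\bigoplus_{s(e)=v}X_{r(e)}(|e|)\qquad(v\in V_\reg);
\]
see \cite{KO}, and \cite{CM} for a similar use. For (R), compose $\varphi_i$ with $\varphi_j$ on a summand $X_j(d)$. For (C), write the target of $\varphi_i$ as $X_i'\oplus X_j(d)$. Take $X_i'$ as the new space at $i$, and use $\varphi_i$ to replace each occurrence of $X_i$ in $X_i'$ and in the targets of the other $\varphi_v$. An inverse functor is given by $X_i=X_i'\oplus X_j(d)$ and $\varphi_i=\varphi_i'\oplus\id$. For (Z) the new space is zero, and for (S) we put $X_w=X'_w(1)$. Since $vL(M)(-k)$ represents the functor $X\mapsto(X_v)_k$, these equivalences act on the classes $[vL(M)]$ as required.
\end{proof}

A \emph{symmetry} of $M=\sum_dM_dt^d$ is a permutation $\pi$ of $V$ which preserves $V_\reg$ and satisfies $M_{\pi i,\pi j}=M_{ij}$. We identify it with the matrix $P$ given by $\be_jP=\be_{\pi j}$, and we put
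\[
M^P=\sum_dM_dP^dt^d .
\]
The symmetry is \emph{inert} if it acts trivially on $\D(M)$. If $M$ is positive, number the parallel edges of each length. Then $\pi$ acts on edges, preserving the numbering. Let $\theta$ be the graded automorphism of $L(M)$ induced by $\pi^{-1}$. If $P^p=I$, then $\theta^p=\id$. For edges of length one, the first assertion below is in \cite{NS}.

\begin{lem}\label{twist}
There is a graded isomorphism $L(M^P)\to L(M)^\theta$ fixing the vertices. If $P$ is inert, then $I-M$ and $I-M^P$ have the same row space, so that $\D(M)=\D(M^P)$.
\end{lem}
\begin{proof}
In $M^P$ an edge $e$ of length $d$ ends at $\pi^dr(e)$. The elements $v$, $e$ and $\theta^{-|e|}(e^*)$ of $L(M)^\theta$ satisfy the relations of $L(M^P)$, and so define a homomorphism commuting with $\theta$. The same construction for $(M^P,P^{-1})$ gives its inverse.

The additive bijection $t^kz\mapsto t^kzP^k$, for $z\in\Z^V$, carries the first row space onto the second. This bijection and its inverse are congruent to the identity modulo the row space of $P-I$, which is contained in the first row space when $P$ is inert.
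\end{proof}

\begin{defi}
An isomorphism $\D(M)\to\D(M')$ is a \emph{$p$-twist} if it is a composition
\[
\D(M)\longrightarrow\D(N)=\D(N^P)\longrightarrow\D(M'),
\]
where both arrows are strong, $N$ is strict and positive, and $P$ is an inert symmetry of $N$ with $P^p=I$.
\end{defi}

\section{A characterization of twisted graded isomorphisms}\label{mainsec}

\begin{theor}\label{main}
For finite graphs $E$ and $F$, the following are equivalent.
\begin{enumerate}
\item There is an isomorphism of ordered $\Z[t^{\pm1}]$-modules $\Phi\colon\Kg(L(E))\to\Kg(L(F))$ with $\Phi[L(E)]=[L(F)]$.
\item For every sufficiently large prime $p$ there is a graded automorphism $\theta$ of $L(E)$ with $\theta^p=\id$, $\Kg(\theta)=\id$ and $L(E)^\theta\cong_{\mathrm{gr}}L(F)$.
\item There is a graded automorphism $\theta$ of $L(E)$ with $\Kg(\theta)=\id$ and $L(E)^\theta\cong_{\mathrm{gr}}L(F)$.
\end{enumerate}
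More precisely, given $\Phi$ there is an integer $n_0\ge1$, independent of $K$, such that the conclusion of \textup{(2)} holds for every integer $p>1$ coprime to $n_0$, with an isomorphism which induces $\Phi$ under \eqref{zhang}.
\end{theor}

We deduce this from its matrix form.

\begin{theor}\label{mainmat}
Let $M,M'$ be strict positive presentations and let $\Phi\colon\D(M)\to\D(M')$ be an isomorphism of ordered modules. There is $n_0\ge1$ such that $\Phi$ is a $p$-twist for every $p>1$ coprime to $n_0$.
\end{theor}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ is \eqref{zhang}. Assume (1). Theorem \ref{mainmat} gives $(N,P)$ and strong isomorphisms $\Psi\colon\D(E)\to\D(N)$ and $\Psi'\colon\D(F)\to\D(N^P)$ with $\Psi'\Phi=\Psi$. For some $k$, the class $t^k\Psi[L(E)]=t^k\Psi'[L(F)]$ is represented by a polynomial row $z\ge0$. Since $P$ is inert, Lemma \ref{expand} allows us to assume $zP=z$. Add to $N$ a source $o$ with row $z$, fixed by $P$. This adds the same source to $N^P$, and $P$ remains inert.

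By Lemma \ref{morita} and (K2), the equivalence associated with $\Psi$ takes $L(E)(-k)$ to a module isomorphic to $oL(N)$. Passing to graded endomorphism algebras, we get $L(E)\cong_{\mathrm{gr}}oL(N)o$, and the inclusion of this corner induces $t^k\Psi$ on $\Kg$. The automorphism $\theta$ of $L(N)$ fixes $o$, so it restricts to $L(E)$. The restriction acts trivially on $\Kg$ because $t^k\Psi$ is injective. In the same way, and by Lemma \ref{twist},
\[
L(F)\cong_{\mathrm{gr}}oL(N^P)o\cong_{\mathrm{gr}}(oL(N)o)^\theta\cong_{\mathrm{gr}}L(E)^\theta .
\]
For $L(N)$, the identification \eqref{zhang} fixes the classes of vertices, so it is the equality $\D(N)=\D(N^P)$. It commutes with the corner inclusions, as one sees on the idempotents of degree zero. Hence the induced map is $(t^k\Psi')^{-1}t^k\Psi=\Phi$.
\end{proof}

\begin{rema}
Let $E$ be essential, and write $L(E)=L(E)_0[t_+,t_-;\alpha]$ as in \cite{AP}. In $L(E)^\theta$ we have $t_-*\theta(t_+)=1$ and $\theta(t_+)*a*t_-=\theta(\alpha(a))$ for $a\in L(E)_0$. By \cite[Lemma 2.4]{AGGP}, $L(E)^\theta$ is therefore the algebra $L^g(E)=L(E)_0[t_+,t_-;g\circ\alpha]$, where $g=\theta|_{L(E)_0}$. This $g$ is locally inner, since $K_0(g)=\id$. So Theorem \ref{main} contains \cite[Theorem 4.1]{AP}.
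\end{rema}

Call a positive presentation \emph{irreducible} if its graph is strongly connected and has an edge. In the rest of this section we reduce Theorem \ref{mainmat} to irreducible presentations. Write $[M_1,X,M_2]$ for a positive presentation $M=\left(\begin{smallmatrix}M_1&X\\0&M_2\end{smallmatrix}\right)$ in which $M_1$ has no sinks, and put $Q_i=I-M_i$.

Suppose that $z_1\ge0$ and that $(z_1,z_2)$ has positive class, say $(z_1,z_2)-(\xi_1,\xi_2)Q\ge0$. The first block gives $\xi_1\le z_1Q_1^{-1}$. The second says that $z_2+\xi_1X$ is positive in $\D(M_2)$. As $\xi_1$ is a Laurent polynomial, it follows that
\begin{equation}\label{pos}
z_2+z_1(I+M_1+\dots+M_1^{k-1})X\ge0\quad\text{in $\D(M_2)$, for large $k$.}
\end{equation}
Taking $z_1=0$, we see that $\D(M_2)$ is a submodule of $\D(M)$ with the induced order. The quotient is $\D(M_1)$. Moves (C) replace $X$ by $X-Q_1Y$ whenever $0\le Y\le X$, and moves (R) expand the rows of $X$ with respect to $M_2$. These moves induce the identity on $\D(M_1)$ and $\D(M_2)$.

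\begin{lem}\label{extend}
Any two strong isomorphisms $\D(M_i)\to\D(N_i)$, $i=1,2$, are induced by a strong isomorphism $\D[M_1,X,M_2]\to\D[N_1,Y,N_2]$, for some $Y$.
\end{lem}
\begin{proof}
It suffices to extend one move. Let $\overline M_2$ be $M_2$ with a row $\be_w$ added for each sink $w$. By the moves just described, replace $X$ by $M_1^kX\overline M_2$, where $k\ge1$ and $M_1(0)^k=0$. Now apply the move to the whole matrix. Only inverse moves need attention. For the inverse of (R) on $M_1$, row $i$ of $M_1$ dominates $t^d$ times row $j$. For the inverse of (C) on $M_2$, column $j$ of $\overline M_2$ dominates $t^d$ times column $i$. For the inverse of (Z), a row of $M_1$ or a column of $\overline M_2$ vanishes. The new $X$ inherits each of these properties. It is also divisible by $t$, which settles the inverse of (S).
\end{proof}

\begin{lem}\label{rigid}
An isomorphism of ordered modules $\Psi\colon\D[M_1,X,M_2]\to\D[M_1,X',M_2]$ which induces the identity on $\D(M_1)$ and $\D(M_2)$ is strong.
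\end{lem}
\begin{proof}
Let $e$ be the column of generators of the first block in the domain, and let $e'$ be the preimage of the corresponding column in the codomain. Both lie in $\mathcal A=e+\D(M_2)^{V_1}$, where $V_1$ is the vertex set of $M_1$. Order $\mathcal A$ by differences. Left multiplication by $M_1$ is an order preserving map of $\mathcal A$ to itself. Call $a\in\mathcal A$ \emph{admissible} if $M_1a\le a$; both $e$ and $e'$ are admissible. Say that $a$ and $b$ are \emph{linked} if $M_1a\le b\le a$. In this case both are admissible.

We claim that admissible $a,b$ with $M_1^ka\le b\le a$ are joined by a chain of links. This is clear for $k=1$. For $k>1$, interpolation gives $c$ with
\[
M_1^ka,\ M_1^{k-1}b\ \le\ c\ \le\ M_1^{k-1}a,\ b .
\]
Then $a,M_1a,\dots,M_1^{k-1}a,c$ is a chain, and $b$ is joined to $c$ by induction. By \eqref{pos}, applied on both sides, $M_1^ke\le e'$ and $M_1^ke'\le e$ for some $k$. So $M_1^{2k}e\le M_1^ke'\le e$, and $e$ is joined to $e'$.

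Moves (C) pass from $e,e'$ to $M_1^me,M_1^me'$. After multiplying the chain by $M_1^m$ for large $m$, the differences $a-b$ and $b-M_1a$ of each link are represented by polynomial matrices $Y,Y'\ge0$. Then $a-M_1a$ and $b-M_1b$ are represented by $Y+Y'$ and $M_1Y+Y'$. The moves (C) between these two corners carry out exactly the change of generators $a=b+Y$. Two nonnegative polynomial representatives of the same $a-M_1a$ are joined by moves (R), by Lemma \ref{expand}. The composition of all these moves induces $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainmat}, assuming the irreducible case]
Eliminate the regular vertices which lie on no closed path. Call a convex submodule generated by positive elements an \emph{ideal}. An ideal is generated by the vertices it contains, and no edge leaves this set of vertices. Conversely, a set that no edge leaves generates an ideal containing no further vertex. Indeed, the quotient is presented by the complement, and there no vertex has zero class, by Lemma \ref{expand}.

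We use induction on the number of vertices. If $M$ has only sinks, then all quotients of $\D(M)$ by ideals are free. So $M'$ has only sinks too, since otherwise an initial component would give a nonzero torsion quotient. Then $\Phi$ matches the minimal positive elements $t^k\be_w$, and it is strong by (S).

Otherwise $M=[M_1,X,M_2]$ with $M_1$ irreducible. The ideal $\Phi(\D(M_2))$ gives a decomposition $M'=[M_1',X',M_2']$. Here $M_1'$ has no sinks because $\D(M_1')\cong\D(M_1)$ is a torsion module, and it is irreducible because this module has exactly two ideals. By the irreducible case and by induction, the induced isomorphisms $\D(M_i)\to\D(M_i')$ are $p$-twists, through $(N_i,P_i)$ say, for all $p>1$ coprime to some $n_0$.

Lemma \ref{extend} takes $M$ to $N=[N_1,Y,N_2]$. Expanding the rows of $Y$, we may assume $YP_2=Y$. Put $C=I-N_1$. Since $P_1$ is inert,
\[
\Xi=(P_1-I)C^{-1}=C^{-1}(P_1-I)
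\]
is a polynomial matrix. Expand the columns of $Y$ by moves (C), replacing $Y$ by $Y-C[C^{-1}Y]_{<k}$. For large $k$ the new matrix satisfies $P_1Y=Y=YP_2$ and $Y(0)=0$. Thus $P=P_1\oplus P_2$ is a symmetry of $N$. It is inert, because the column $e$ of generators of the first block satisfies $(P_1-I)e=\Xi Ce=\Xi Y=0$. Finally, Lemma \ref{extend} takes $N^P=[N_1^{P_1},Y,N_2^{P_2}]$ to some $[M_1',Y',M_2']$. The resulting $p$-twist differs from $\Phi$ by an isomorphism to which Lemma \ref{rigid} applies.
\end{proof}

\section{Constructing the twist}\label{irred}

We now prove Theorem \ref{mainmat} for irreducible $M$ and $M'$. We first bring both presentations arbitrarily close to a common matrix of power series. What remains is a polynomial matrix $W$ close to the identity. A fixed power of $W$ can be absorbed by moves. Hence $W$ may be traded for $p$ copies of one of its powers, and these disappear when we twist by their cyclic permutation.

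The Fitting ideal of $\D(M)$ shows that $\det Q=\det Q'$. Call this polynomial $\Delta$. The period $d$ of either graph is the largest integer with $\Delta\in\Z[t^d]$. Subdivide into edges of length one and eliminate all cyclic classes but one. This gives $M=t^dA$ and $M'=t^dA'$ with $A,A'$ primitive. Over $\Z[t^{\pm d}]$, the minimal nonzero ideals of $\D(M)$ are those generated by the $d$ cyclic classes. So, if the class retained in $M'$ is chosen suitably, $\Phi$ comes from an isomorphism $\D(tA)\to\D(tA')$ by the substitution $t\mapsto t^d$. A solution $(N,P)$ for the latter gives the solution $(N(t^d),P^{d'})$ for $\Phi$, where $dd'\equiv1\pmod p$. Thus we may assume $d=1$.

Let $\lambda$ be the common Perron eigenvalue. If $\lambda=1$, then $A=A'=(1)$ and $\Phi=\id$. So let $\rho=1/\lambda<1$. It is a simple zero of $\Delta$, and the only zero with $|t|\le\rho$. Eliminate vertices without loops until none is left. Moves (R) then only enlarge the set of nonzero entries, and we may assume that all entries of the strict presentations $M$ and $M'$ are nonzero. Choose a column $\omega'>0$ with $Q'(\rho)\omega'=0$. The functional $z\mapsto z(\rho)\omega'$ on $\D(M')$, composed with $\Phi$, is given by a column $\omega>0$ with $Q(\rho)\omega=0$.

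\subsection{A common limit}

Let $\Oo_r$ be the ring of power series with integer coefficients and radius of convergence greater than $r$. In this subsection the entries of presentations lie in $\Oo_\rho$. Note that $1-f$ is a unit if $f\ge0$ and $f(\rho)<1$. A \emph{series move} is either one of the two operations of Lemma \ref{poly}, with $0\le\xi\in\Oo_\rho$, or a \emph{subdivision} of some $h$ with $0\le h\le M_{jj}$. The latter subtracts $h$ from $M_{jj}$ and adds a vertex $s$ with $(M_{js},M_{sj})$ equal to $(h,1)$ or $(1,h)$. Each series move has the form $Q\mapsto U(Q\oplus I)V$ with $U,V$ elementary. We carry the null vector along by $\omega\mapsto V(\rho)^{-1}(\omega\oplus0)$.

A \emph{star} is a strict positive presentation with a \emph{centre} $0$ and \emph{satellites} $j\ge1$, with no edges between distinct satellites, such that
\[
f_j=M_{jj},\qquad x_j=M_{j0},\qquad y_j=M_{0j}
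\]
are nonzero and $f_j(\rho)<1$. Put $c=M_{00}=\sum_m c_mt^m$ and $f_0=c+\sum_{j\ge1}x_jy_j/(1-f_j)$. All our stars have determinant $\Delta=\prod_{j\ge0}(1-f_j)$. Hence $\rho$ is the only zero of $1-f_0$ with $|t|\le\rho$, and it is simple.

\begin{lem}\label{ops}
The following operations on stars are compositions of series moves.
\begin{itemize}
\item[(a)] Replace $x_j$ by a nonzero $x'\ge0$ such that $\xi=(x_j-x')/(1-f_j)\ge0$, and add $\xi y_j$ to $c$. The roles of $x_j$ and $y_j$ may be exchanged.
\item[(b)] Given $0\le h\le f_j$, $h\ne0,f_j$, split the satellite $j$ into two satellites with loops $h$ and $(f_j-h)/(1-h)$.
\item[(c)] Given $0\le h\le c$, $h\ne0,c$, split $h$ from the centre: divide all $y_j$ by $1-h$, add a satellite $s$ with $f_s=y_s=h$ and $x_s=c-h$, and replace $c$ by $c-h$.
\item[(c$'$)] The transpose of \textup{(c)}.
\end{itemize}
Operation \textup{(c$'$)} multiplies $\omega_0$ by $1-h(\rho)$, and the others preserve $\omega_0$.
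\end{lem}
\begin{proof}
For (a), multiply on the right by $e_{j0}(\xi)$. For (b), subdivide $f_j-h$ with $M_{sj}=1$. Then multiply on the left by $e_{sj}(1)$, on the right by $e_{js}((f_j-h)/(1-h))$, and on the left by $e_{sj}(h/(1-h))$. For (c), subdivide $h$ with $M_{s0}=1$. Then multiply on the left by $e_{s0}(1)$ and on the right by all $e_{sj}(y_j/(1-h))$. In these cases row $0$ of the right factor is $\be_0$. For (c$'$) the right factor is $e_{s0}(-h)e_{0s}(1)$.
\end{proof}

Using (a) with $x'=x_jf_j^m$, we can increase $c$ until it agrees with $f_0$ to any prescribed order. This does not change any $f_j$, $j\ge0$.

\begin{lem}\label{star}
Series moves take $Q$ and $Q'$ to the same star, up to renaming, and take $\omega$ and $\omega'$ to the same vector. This star has a satellite, all its $x_j$ and $y_j$ equal a monomial $t^\ell$, and $c_m\ge\nu^m$ for some $\nu>1$ and all large $m$. Moreover, there is $r_1\in(\rho,1)$ such that the moves have entries in $\Oo_{r_1}$, $c(r_1)>1$, and $\rho$ is the only zero of $\Delta$ with $|t|\le r_1$.
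\end{lem}
\begin{proof}
\emph{Step 1: two stars.} Choose a vertex $0$. For $j=1,2,\dots$ in turn, multiply on the left by $e_{ij}(M_{ij}/(1-M_{jj}))$ for all $i\neq0,j$. The proper principal minors of $Q(\rho)$ are positive, by the Perron--Frobenius theorem. So each pivot $1-M_{jj}$ is positive at $\rho$, and the result is a star. Do the same for $Q'$. Let $\kappa$ be the total number of satellites of the two stars, and choose $\nu\in(1,\lambda)$ with $f_j(1/\nu)<1$ for all of them.

\emph{Step 2: matching the loops.} Write $1-f=\prod_{m\ge1}(1-t^m)^{o_m(f)}$, and define $f^{(q)}$ by retaining only the factors with $m>q$. Split off monomials of lowest degree repeatedly, using (b) for the satellites and (a), (c) for the centre. This replaces each $f_j$, $j\ge0$, by $f_j^{(q)}$, which is omitted if it is zero, and creates satellites with loops $t^m$, $m\le q$. The numbers of these are determined by $\Delta$, so they are the same in the two stars. For $j\ge1$ we have $f_j^{(q)}(1/\nu)<1$, so the $m$-th coefficient of $f_j^{(q)}$ is less than $\nu^m$.

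The $m$-th coefficient of $-t\frac{d}{dt}\log(1-f_0)$ is $\sum_{i\mid m}i\,o_i(f_0)$. The simple pole at $\rho$ and M\"obius inversion give $o_m(f_0)\sim\lambda^m/m$. For $q<m\le2q+1$, the number $o_m(f_0)$ is the $m$-th coefficient of $f_0^{(q)}$. Put
\[
g_0=\sum_{q<m\le2q+1}\lceil\nu^m\rceil t^m,
\]
and take $q$ so large that $\nu^q\ge\lambda$ and $f_0^{(q)}\ge(\kappa+4)g_0$ in both stars. By (a) we may assume $c\ge(\kappa+4)g_0$. Split $g_0$ from the centre, and replace the new $x_s=c-g_0$ by $g_0$. The loop at the centre becomes
\[
c-g_0+\frac{(c-2g_0)g_0}{1-g_0}\ \ge\ (\kappa+2)\frac{g_0}{1-g_0}\ \ge\ (\kappa+2)\sum_{m>q}\nu^mt^m .
\]
So we can split from each centre the nonzero series $f_j^{(q)}$, $j\ge1$, of the other star. Now the two stars have the same loops at the satellites, and hence the same $f_0$. In both, $c_m=0$ for $m\le q$ and $c_m\ge2\nu^m$ for $m>q$.

\emph{Step 3: matching the vectors.} Suppose that $\omega_0\neq\omega_0'$, say $\tau=1-\omega_0'/\omega_0\in(0,1)$. Let $\bar c$ be the coefficientwise minimum of the two central loops. Since $f_0(\rho)=1$, we can achieve $\bar c(\rho)>\tau$ by (a). Choose successively the largest integers $h_m\le\bar c_m$ for which $\sum_{i\le m}h_i\rho^i\le\tau$. For some $m>q$ we have $h_m<\bar c_m$, and then the remainder is less than $\rho^m$. This forces $h_{m+1}<\lambda\le\bar c_{m+1}$, and so on. Thus $h=\sum h_mt^m$ has bounded coefficients and $h(\rho)=\tau$. Split $h$ by (c$'$) from the first centre and by (c) from the second. Now $\omega_0=\omega_0'$.

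\emph{Step 4: matching the remaining edges.} For a large $m$, split $h=t^m+t^{m+1}$ twice from each centre, once by (c) and once by (c$'$). Every large power of $t$ occurs in some power of $h$. Hence the old $x_j,y_j$ now contain every large power of $t$. For the two new satellites, observe that $x/(1-h)\ge t^\ell/(1-h)$ for every nonzero $x\ge0$ and all large $\ell$. So, for large $\ell$, operation (a) replaces all $x_j,y_j$ by $t^\ell$. Both central loops become
\[
c=f_0-t^{2\ell}\sum_{j\ge1}(1-f_j)^{-1},
\]
and the stars coincide. The null vectors coincide too, being determined by their $0$-th entries. The bound $c_m\ge\nu^m$ persists for large $m$.

We choose $r_1$ before $\ell$, so close to $\rho$ that the condition on $\Delta$ holds and that $\Oo_{r_1}$ contains all earlier series and all $(1-f_j)^{-1}$, $j\ge1$. Since $f_0(r_1)>1$, we have $c(r_1)>1$ for large $\ell$.
\end{proof}

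\subsection{The error matrix}

Choose $m_0\ge3$ such that $c_m\ge\nu^m\ge2$ for $m\ge m_0$, and such that $g=[c]_{<m_0}$ has two consecutive nonzero coefficients and $g(r_1)>1$. There is $r\in(\rho,r_1)$ with $g(r)=1$. From now on $\Oo=\Oo_r$ and $\|\sum\phi_mt^m\|=\sum|\phi_m|r^m$. An integral series of norm less than $r^m$ is divisible by $t^{m+1}$.

Let $\Ss$ be the ring of sequences $(\phi_n)$ in $\Z[t]$ such that $\deg\phi_n=O(n)$ and $\|\phi_{n+1}-\phi_n\|$ decays exponentially. Sequences which agree for large $n$ are identified. The degree bound makes such a sequence converge at a radius slightly larger than $r$, so there is a limit homomorphism $\Ss\to\Oo$. Truncation shows that it is onto. Let $\Nn$ be its kernel. We need two division properties.
\begin{itemize}
\item[(D1)] If $\xi\in\Nn$, then $\xi/t\in\Nn$. Also $\xi/\varepsilon\in\Nn$ for $\varepsilon=(t^{\lfloor\gamma n\rfloor})\in\Nn$, if $\gamma>0$ is small enough.
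\item[(D2)] If $\phi$ lies in $\Ss$ (in $\Nn$) and each $\phi_n$ is divisible by $\Delta$, then $\phi/\Delta$ lies in $\Ss$ (in $\Nn$).
\end{itemize}
The first follows from the remark on norms. The second holds because $1/\Delta$ has an absolutely convergent Laurent expansion on $|t|=r$.

In the series moves of Lemma \ref{star}, replace every $\xi$ and $h$ by its truncation below degree $n$. We obtain genuine moves. Indeed, modulo $t^n$ the required inequalities are those satisfied by the series, and in higher degrees they have no negative term. We arrive at two positive polynomial presentations congruent to the star modulo $t^n$. In each of them, denote the entries $M_{00},M_{j0},M_{0j}$ by $\tilde c,\tilde x_j,\tilde y_j$. Keep the entries between satellites, add two vertices $u,v$, and set
\begin{gather*}
M_{00}=g,\quad M_{j0}=M_{0j}=t^\ell,\quad M_{u0}=M_{0v}=t,\quad M_{0u}=M_{v0}=t^{m_0-1},\\
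M_{ju}=(\tilde x_j-t^\ell)/t,\quad M_{vj}=(\tilde y_j-t^\ell)/t,\quad M_{vu}=(\tilde c-g-2t^{m_0})/t^2,
\end{gather*}
the other new entries being zero. For large $n$ this is strict and positive, and eliminating $u,v$ undoes the construction. Call the two resulting matrices $I-M$ by the names $a_n$ and $b_n$.

Then $a=(a_n)$ and $b=(b_n)$ are matrices over $\Ss$ of determinant $\Delta$. They have the same row $0$, the same column $0$ and the same limit $S$. They arise from $Q\oplus I$ and $Q'\oplus I$ through elementary and permutation matrices over $\Ss$. These induce strong isomorphisms, and their limits carry $\omega,\omega'$ to the same null vector of $S(\rho)$. Let $\Phi_n\colon\D(a_n)\to\D(b_n)$ correspond to $\Phi$. For a given $p$, it suffices to find one $n$ such that $\Phi_n$ is a $p$-twist.

We write $\EL_k$ for the group generated by the elementary matrices of size $k$.

\begin{lem}\label{error}
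There is an equation $(a\oplus I)V=U(b\oplus I)$ over $\Ss$ such that:
\begin{enumerate}
\item $V$ induces $\Phi_n$ and is a product of matrices $e_{ij}(\xi)$ with $\xi\in\Nn$ and $j\ne0$;
\item $U=U_1(1\oplus W)$, where $U_1$ is a product of matrices $e_{i0}(\xi)$ with $\xi\in\Nn$, and where $W\in\EL_k(\Ss)$ for some $k\ge5$ and $W\equiv I\pmod\Nn$.
\end{enumerate}
\end{lem}
\begin{proof}
For a strict presentation without sinks every class has a polynomial representative. So $\Phi$ is given by right multiplication by a matrix over $\Z[t]$, and $\Phi_n$ by a matrix $\beta$ over $\Ss$. By the choice of $\omega$, the limit $\beta_\infty$ fixes the null vector of $S(\rho)$ at $t=\rho$. The only singularity of $S^{-1}$ with $|t|\le r$ is a simple pole at $\rho$, and the columns of its residue are null vectors of $S(\rho)$. Hence $(\beta_\infty-I)S^{-1}$ has entries in $\Oo$. Lift it to $H$ over $\Ss$ and replace $\beta$ by $\beta-Hb$. Now $\delta=\beta-I$ has entries in $\Nn$.

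We may change the rows of $\delta$ by elements of the row space of $b$. Row $u$ of $b$ is $\be_u-t\be_0$, so by (D1) we may assume that column $0$ of $\delta$ vanishes. Let $z$ be the common row $0$ of $a$ and $b$. Then $z\delta=z\beta-z$ lies in the row space of $b$, and $z_v=-t$. Adding $z\delta/t$ to row $v$ of $\delta$, we also achieve $z\delta=0$. Similarly $\Phi_n^{-1}$ is given by $\beta'=I+\delta'$, where $\delta'$ has entries in $\Nn$ and column $0$ equal to zero.

Let $J$ be the identity matrix with its $(0,0)$ entry replaced by $0$. Take $\varepsilon$ as in (D1), and put
\begin{equation}\label{V}
V=\mat I0{-\varepsilon J\beta'}I\mat I{\delta/\varepsilon}0I\mat I0{\varepsilon J}I
=\mat\beta{\delta/\varepsilon}{\varepsilon J(I-\beta'\beta)}{*}.
\end{equation}
The rows of $I-\beta'\beta$ vanish in $\D(b_n)$, so (1) holds. Since $V$ is invertible and induces an isomorphism, it carries the row space of $a\oplus I$ onto that of $b\oplus I$. Thus $U=(a\oplus I)V(b\oplus I)^{-1}$ is a polynomial matrix of determinant $1$, and $U\equiv I\pmod\Nn$ by (D2). As $(z,0)V=(z,0)$, row $0$ of $U$ is $\be_0$. This gives the factorization $U=U_1(1\oplus W)$.

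It remains to show that $U$ is trivial in $K_1(\Ss)$; we then enlarge the identity blocks. The class $[U][V]^{-1}$ is the same for all stable equivalences over $\Ss$ inducing $(\Phi_n)$. Indeed, two of them differ by a self-equivalence of $\bar b=b\oplus I$ inducing the identity. By (D2) its factors have the form $I+\bar bH$ and $I+H\bar b$ with $H$ over $\Ss$, and these have the same class in $K_1$. Now \eqref{V}, with $\varepsilon=1$ and $J=I$, also yields a stable equivalence of $Q$ and $Q'$ over $\Z[t]$ inducing $\Phi$. Transport it to $a$ and $b$. Since $K_1(\Z[t])=\{\pm1\}$, we find that $[U]$ is the class of $\pm1$, and $\det U=1$.
\end{proof}

We record a form of Whitehead's identity, valid for an invertible matrix $X$ and a scalar $\varepsilon$ dividing $X-I$:
\begin{equation}\label{wh}
\mat X00{X^{-1}}=\mat I0{-\varepsilon X^{-1}}I\mat I{\frac{X-I}\varepsilon}0I\mat I0{\varepsilon I}I\mat I{\frac{X^{-1}-I}\varepsilon}0I .
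\end{equation}

\subsection{A power of the error}

An \emph{$\eta$-relation} is a product of elementary matrices $e_{ij}(\xi)\in\EL_k(\Ss)$ which is congruent to $I$ modulo $\Nn$, and in which the norms of the limits of the entries $\xi$ add up to less than $\eta$. Let $\EL(\Ss,\Nn)$ be the normal subgroup of the stable elementary group generated by the $e_{ij}(\xi)$ with $\xi\in\Nn$.

We use two known facts. First, the commutator of an element of $\GL(\Ss)$ with one congruent to $I$ modulo $\Nn$ lies in $\EL(\Ss,\Nn)$ \cite[Chapter V]{Bass}. Second, for $k\ge5$ and $R=\Z[t]/(t^q)$, the map from the Steinberg group $\mathrm{St}_k(R)$ to $\EL_k(R)$ has finite kernel. Indeed, this kernel is $K_2(R)$ by stability \cite{vdK}, and $K_2(R)$ is finite \cite{RG}.

\begin{lem}\label{torsion}
For every $\eta>0$ there is $\mu\ge1$ such that $W^\mu$ is a product of $\eta$-relations and elements of $\EL(\Ss,\Nn)$.
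\end{lem}
\begin{proof}
By the first fact, these products form a normal subgroup of $\GL(\Ss)$. Let $G$ be the image of $\EL_k(\Ss)$ in the quotient, and let $Z$ be the kernel of the limit map $G\to\SL_k(\Oo)$. We must show that $Z$ is finite. The class of an elementary matrix in $G$ depends only on the limit $\xi\in\Oo$ of its entry. Denote it by $x_{ij}(\xi)$. These elements satisfy the Steinberg relations. We use the maximal row sum norm on matrices.

\emph{A local section.} Every $\gamma\in\SL_k(\Oo)$ close to $I$ is a product of boundedly many elementary matrices with entries of norm $O(\|\gamma-I\|^{1/2})$. To see this, use Gaussian elimination, and apply \eqref{wh} to the diagonal part, with $\varepsilon$ a power of $t$ of norm comparable to $\|\gamma-I\|^{1/2}$. Fix a ball $\mathcal B$ about $I$ on which these norms add up to less than $\eta/3$. The same word in the $x_{ij}$ defines a lift $s(\gamma)\in G$. By the definition of $G$, every word for $\gamma$ of total norm less than $\eta/3$ gives the same lift, and
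\begin{equation}\label{loc}
s(\gamma\gamma')=s(\gamma)s(\gamma')\qquad\text{if }\gamma,\gamma',\gamma\gamma'\in\mathcal B .
\end{equation}

\emph{Extension to a congruence subgroup.} Let $\Gamma_q\subset\SL_k(\Oo)$ consist of the matrices congruent to $I$ modulo $t^q$. Let $\mathcal G_q$ be the analogous group with real coefficients. It is contractible, through $\gamma(t)\mapsto\gamma(xt)$, $0\le x\le1$.

For each $f\in\mathcal G_q$ there is $\gamma\in\Gamma_q$ with $\|f^{-1}\gamma-I\|\le Cr^q$, where $C$ depends only on $k$ and $r$. Indeed, suppose that $f$ has integer coefficients in degrees less than $m$, where $m\ge q$. Its $m$-th coefficient $X$ has integral trace, because $\det f=1$. So there is a traceless $Y_m$, with entries bounded by $k$, such that $X+Y_m$ is integral. Replace $f$ by $f\exp(t^mY_m)$ and continue. The product of the exponentials converges for $|t|<1$ and satisfies the stated bound. Call any $\gamma\in\Gamma_q$ satisfying this bound a rounding of $f$.

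Take $q$ large and $\gamma\in\Gamma_q$. Choose a path from $I$ to $\gamma$ in $\mathcal G_q$. Subdivide it so that $\|f^{-1}f'-I\|\le r^q$ for $f,f'$ in the same segment, and choose roundings $I=\gamma_0,\dots,\gamma_l=\gamma$ of the division points. Put
\[
\sigma(\gamma)=s(\gamma_0^{-1}\gamma_1)\cdots s(\gamma_{l-1}^{-1}\gamma_l).
\]
By \eqref{loc}, this does not depend on the roundings or on the subdivision. Applying \eqref{loc} to a fine triangulation of a homotopy shows that it does not depend on the path. Concatenating a path with a left translate of another shows that $\sigma$ is a homomorphism. It lifts the inclusion of $\Gamma_q$, and the path $\gamma(xt)$ shows that it agrees with $s$ near $I$. The construction also shows that $\Gamma_{q'}$ is generated by elements at distance $O(r^{q'})$ from $I$, for all large $q'$.

\emph{Finiteness.} Let $x$ be one of the elements $x_{ij}(\pm1)$, $x_{ij}(\pm t)$. For small $\xi$, the Steinberg relations express $x\,x_{hl}(\xi)\,x^{-1}$ as a word of bounded length with entries of norm $O(\|\xi\|^{1/2})$. When $(h,l)=(j,i)$, one first writes $x_{ji}(\xi)$ as a commutator through a third index, with entries $t^m$ and $\xi/t^m$ of comparable norms. Hence $xs(\gamma)x^{-1}$ is the value of $s$ at the corresponding conjugate of $\gamma$, for $\gamma$ near $I$. So these finitely many $x$ normalize $\sigma(\Gamma_{q'})$ when $q'$ is large.

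Every $\xi\in t^{q'}\Oo$ is a finite sum of elements of $t^{q'}\Oo$ of norm at most $r^{q'}$, so $x_{ij}(\xi)\in\sigma(\Gamma_{q'})$. These elements and the $x$ generate $G$. Therefore $\sigma(\Gamma_{q'})$ is normal, and $G/\sigma(\Gamma_{q'})$ is a quotient of $\mathrm{St}_k(\Z[t]/(t^{q'}))$, compatibly with the maps to $\EL_k(\Z[t]/(t^{q'}))$. Since $Z\cap\sigma(\Gamma_{q'})$ is trivial, $Z$ is finite by the second fact.
\end{proof}

\subsection{Allowing negative coefficients}

Since $g$ has two consecutive nonzero coefficients, $r$ is the only zero of $1-g$ with $|t|\le r$. So, for a polynomial $x$, the $m$-th coefficient of $x/(1-g)$ multiplied by $r^m$ tends to $x(r)/(rg'(r))$. Call a strict polynomial presentation
\begin{equation}\label{block}
Q=\mat{1-g}{-y}{-x}{I-C}
\end{equation}
\emph{weakly positive} if all $x_i(r)$ and $y_j(r)$ are positive and $C+xy/(1-g)\ge0$. Given tuples $\mathbf k,\mathbf l$ of nonnegative integers, put $\xi_i=[x_i/(1-g)]_{<k_i}$, $\zeta_j=[y_j/(1-g)]_{<l_j}$, and
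\[
Q[\mathbf k,\mathbf l]=\mat10\xi I\,Q\,\mat1\zeta0I .
\]
We identify $\D(Q)$ with $\D(Q[\mathbf k,\mathbf l])$ through the right factor.

\begin{lem}\label{weak}
Let $Q$ be weakly positive.
\begin{enumerate}
\item If all $k_i,l_j$ are large, then $Q[\mathbf k,\mathbf l]$ is positive. We call it a \emph{model} of $Q$. The identifications between models are strong, and so is the identification with $Q$ if $Q$ is positive.
\item Let $Q'$ be weakly positive and equal to $e_{ij}(t^d)Q$ with $i\ne0$, or to $Qe_{ij}(t^d)$ with $j\neq0$. Then the induced isomorphism between the models of $Q$ and $Q'$ is strong.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The blocks of $Q[\mathbf k,\mathbf l]$ are $x^*=x-\xi(1-g)$, $y^*=y-\zeta(1-g)$ and $C^*=C+\xi y+x^*\zeta$. For large $k_i$, the polynomial $x_i^*$ is the part of $g\xi_i$ of degree at least $k_i$. It involves only the top $\deg g$ coefficients of $\xi_i$, which are positive. The same applies to $y^*_j$. Since
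\[
C^*+x^*y^*/(1-g)=C+xy/(1-g),
\]
the entry $C^*_{ij}$ is nonnegative in degrees below $k_i+l_j$. In the other degrees only $x_i^*\zeta_j$ contributes, through the top $\deg g$ coefficients of $\zeta_j$. So $C^*\ge0$. Increasing one $k_i$ or $l_j$ is an instance of Lemma \ref{poly}. If $Q$ is positive, then so are all the $Q[\mathbf k,\mathbf l]$, and we may start from $Q[\mathbf0,\mathbf0]=Q$.

(2) Consider the row operation. If $j=0$, the models are equal. Otherwise take $k_i=k_j+d$. Then $\xi_i'=\xi_i+t^d\xi_j$, and so $Q'[\mathbf k,\mathbf l]=e_{ij}(t^d)Q[\mathbf k,\mathbf l]$. Transposing gives the column case, together with the required equality of right factors.
\end{proof}

\begin{lem}\label{room}
There is $\eta_0>0$, depending only on $g$, with the following property. Let $Q$ as in \eqref{block} be strict and positive, with all $x_i,y_j$ powers of $t$, and put $x_0=y_0=1$. If $Q'$ is a matrix over $\Z[t]$ with $Q'_{00}=1-g$ and $\|Q'_{ij}-Q_{ij}\|\le\eta_0\|x_iy_j\|$ for all $i,j$, then $Q'$ is weakly positive.
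\end{lem}
\begin{proof}
For $\eta_0<1/5$, the matrix $Q'$ is strict and $x_i'(r),y_j'(r)>0$. The polynomial $(C'_{ij}-C_{ij})(1-g)+x_i'y_j'-x_iy_j$ has norm at most $5\eta_0\|x_iy_j\|$. So it equals $x_iy_j\psi$ with $\psi\in\Z[t]$ and $\|\psi\|\le5\eta_0$, and
\[
C'_{ij}+\frac{x'_iy'_j}{1-g}=C_{ij}+x_iy_j\,\frac{1+\psi}{1-g}.
\]
The $m$-th coefficient of $1/(1-g)$, multiplied by $r^m$, is bounded above, and it is bounded away from zero for $m\ge m'$, say. If $\eta_0$ is small, then $\psi$ is divisible by $t^{m'}$, and these bounds give $(1+\psi)/(1-g)\ge0$.
\end{proof}

\subsection{The cyclic symmetry}

Recall that $W$ has size $k$. Choose $m_1\ge m_0$ with $\nu^{2m_1}\ge k$, then $\eta>0$ with
\begin{equation}\label{eta}
4(\exp(4\eta)-1)<\eta_0r^{2m_1},
\end{equation}
and then $\mu$ and a factorization of $W^\mu$ as in Lemma \ref{torsion}. Let $n$ be large, and let $p$ be coprime to $\mu$ with $n^2\le p<(n+1)^2$. We will show that $\Phi_n$ is a $p$-twist. This covers all $p\ge p_0$ coprime to $\mu$, for some $p_0$, so $n_0=\mu\cdot p_0!$ will do. We drop the index $n$, and choose $1\le l\le\mu$ with $lp\equiv1\pmod\mu$.

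Add the following vertices to those of $a$ and $b$: the ones needed in Lemma \ref{error}; a block $B_0$ of $k$ vertices; the finitely many further vertices needed to write the factorization of $W^\mu$ on $B_0$; and a block $B=\{1,\dots,k\}\times\Z/p$. From now on $a\oplus I$ and $b\oplus I$ have this full size, which is $O(n^2)$. Let $P$ be the cyclic shift of $\Z/p$ on $B$, fixing all other vertices. Put
\[
Q_*=b\oplus I\oplus(W^l\otimes I_p),
\]
where the last summand is on $B$. It commutes with $P$. Its twist $Q_*^P$ has last summand $W^l(tP)=\sum_d(W^l)_d\otimes P^dt^d$. Both last summands are invertible, so
\begin{equation}\label{same}
\D(Q_*)=\D(b\oplus I)=\D(Q_*^P).
\end{equation}
This module is generated by fixed vertices, so $P$ is inert.

\emph{Step 1: factorizations.} Call a polynomial \emph{negligible} if its norm decays exponentially in $n$, uniformly in $p$ and in all other indices. A \emph{left word} is a product of polynomially many (in $n$) matrices $e_{ij}(\xi)$ with $\xi$ negligible and $i\ne0$. \emph{Right words} are defined with $j\neq0$.

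Fix a satellite $z$. Suppose that $\Gamma^{\pm1}$ have entries of polynomially bounded norm and agree with $I$ in the rows and columns $0$ and $z$. Then conjugation by $\Gamma$ preserves both kinds of words. This is immediate for $e_{iz}(\xi)$ and $e_{zj}(\xi)$, and the other factors are commutators $[e_{iz}(\xi/\varepsilon),e_{zj}(\varepsilon)]$, as in (D1). In particular, a fixed element of $\EL(\Ss,\Nn)$ placed on added vertices is a left word. Thus $W^\mu$, placed on $B_0$, is a product of left words and $\eta$-relations on $B_0$.

By Lemma \ref{error},
\[
Q_*=\Lambda\,(a\oplus I)\,V,\qquad\Lambda=\big(I\oplus(W^l\otimes I_p)\big)U^{-1}.
\]
The matrix $\Lambda U_1$ is block diagonal, with one block $W^{-1}$ and $p$ blocks $W^l$. If we also place $W^{1-lp}$ on $B_0$, the exponents add up to zero, and we get a left word by \eqref{wh}. Since $\mu$ divides $lp-1$, it follows that $\Lambda$ is a product of polynomially many negligible factors $e_{ij}(\xi)$, $i\neq0$, and $\eta$-relations on $B_0$ taken from a fixed finite list.

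Next, $Q_*^P=\Lambda'(b\oplus I)$ with $\Lambda'=I\oplus W^l(tP)$, and we claim that $\Lambda'$ is a left word. Let $D=O(n)$ bound the degrees of $W^{\pm l}$, so that $p\ge3D$. Let $J$ be the upper triangular nilpotent shift obtained by deleting the corner entry of the cyclic shift. Then $W^l(tJ)$ is upper unitriangular, with inverse $W^{-l}(tJ)$. The difference $W^l(tP)-W^l(tJ)$ is supported in the last $D$ block rows and the first $D$ block columns. Hence $W^{-l}(tJ)W^l(tP)-I$ is supported in the last $2D$ block rows and the first $D$ block columns, and so it is strictly lower triangular. Thus $W^l(tP)$ is a product of two unitriangular matrices with negligible entries off the diagonal. This proves the claim.

\emph{Step 2: attaching the added vertices.} Put $m_w=m_1$ for $w\in B_0$, and $m_w=\lceil3\log_\nu n\rceil$ for the other added vertices $w$. Let $T$ have entries $T_{wu}=-T_{vw}=t^{m_w-1}$ for all added $w$, and zeros elsewhere. Then $T^3=0$. Write
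\[
\widehat X=(I+T)X(I-T).
\]
In $a$ and $b$, row $u$ is $\be_u-t\be_0$ and column $v$ is the transpose of $\be_v-t\be_0$. Multiplying out, we find that $\widehat{b\oplus I}$ arises from $b\oplus I$ by setting $M_{0w}=M_{w0}=t^{m_w}$ and subtracting $\sum_wt^{2m_w-2}$ from $M_{vu}$. It is positive, because $\tilde c_m\ge\nu^m$ for $m_0\le m<n$. Eliminating $u$, $v$ and the added vertices gives the same presentation as eliminating $u,v$ from $b$, and $I-T$ fixes the remaining generators. So $I-T$ induces a strong isomorphism $\D(b)\to\D(\widehat{b\oplus I})$. The same holds for $a$.

\emph{Step 3: realizing the factorizations by moves.} We pass from $\widehat{a\oplus I}$ to $\widehat{Q_*}$, and from $\widehat{b\oplus I}$ to $\widehat{Q_*^P}$, by the conjugates under $I\pm T$ of the factorizations of Step 1. Words remain words. A factor $e_{ij}(\xi)$ of an $\eta$-relation becomes a product of four elementary matrices, in rows $i,v$ and columns $j,u$, with entries of norm at most $\|\xi\|$. Apply all the factors, one monomial $\pm t^d$ at a time. The $(0,0)$ entry never changes. Each completed relation differs negligibly from $I$. So every intermediate matrix differs negligibly from
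\[
(I+\Theta)\,\widehat{b\oplus I},
\]
where $I+\Theta$ is a partial product of one conjugated relation, or is $I$.

The matrix $\Theta$ is supported in the rows $B_0\cup\{v\}$ and the columns $B_0\cup\{u\}$, and $\|\Theta\|\le\exp(4\eta)-1$. Therefore $\Theta\,\widehat{b\oplus I}$ is supported in the rows $B_0\cup\{v\}$ and the columns $B_0\cup\{u,0\}$. By \eqref{eta}, its entries have less than half the norm allowed in Lemma \ref{room}. Since $m_w=O(\log n)$, all the bounds in that lemma exceed a fixed negative power of $n$, so they also absorb the negligible terms. Thus all the intermediate matrices are weakly positive. By Lemma \ref{weak}, both passages induce strong isomorphisms on models.

\emph{Step 4: conclusion.} Let $I-N=\widehat{Q_*}[\mathbf k,\mathbf l]$, with all $k_i,l_j$ equal and large. The operation $X\mapsto X^P$ is multiplicative on matrices commuting with $P$. The matrix $T$ commutes with $P$ and satisfies $T^P=T$. The same is true of the two outer factors defining the model, because row $0$ and column $0$ of $\widehat{Q_*}$ are $P$-invariant. Hence $P$ is an inert symmetry of $N$, and $I-N^P=\widehat{Q_*^P}[\mathbf k,\mathbf l]$ with the same outer factors. By Steps 2 and 3 we have strong isomorphisms
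\[
\D(a)\longrightarrow\D(N)=\D(N^P)\longrightarrow\D(b).
\]
The common right factors cancel in this composition. By \eqref{same} it is therefore the map induced by $V$, which is $\Phi_n$. This completes the proof of Theorems \ref{mainmat} and \ref{main}.\qed

\section{The order of the twist, and shifts of finite type}\label{last}

The integer $n_0$ must depend on the graphs, and there is no uniform bound on the order of $\theta$.

\begin{prop}\label{sharp}
For every $n\ge1$ there are strongly connected finite graphs $E,F$ satisfying the conditions of Theorem \ref{main}, such that $L(E)^\theta\not\cong_{\mathrm{gr}}L(F)$ for every graded automorphism $\theta$ with $\theta^n=\id$.
\end{prop}
\begin{proof}
By \cite{BD} there are graphs $E_0,F_0$ with primitive adjacency matrices and isomorphic pointed invariants, whose Leavitt path algebras are not graded isomorphic. These algebras are simple. Let $E$ have vertex set $E_0^0\times\{0,\dots,n-1\}$, one edge $(v,i)\to(v,i+1)$ for $i<n-1$, and one edge $(s(e),n-1)\to(r(e),0)$ for each $e\in E_0^1$. Define $F$ likewise. The module $\D(E)$ arises from $\D(E_0)$ by extension of scalars along $t\mapsto t^n$, and $[L(E)]=(1+t^{-1}+\dots+t^{1-n})[L(E_0)]$. So condition (1) holds.

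In the subalgebra $\bigoplus_jL(E)_{nj}$, the $n$ idempotents $\sum_v(v,i)$ are central. Each of the corresponding corners is $L(E_0)$ with its degrees multiplied by $n$. A twist with $\theta^n=\id$ does not change this subalgebra. Hence $L(E)^\theta\cong_{\mathrm{gr}}L(F)$ would give $L(E_0)^n\cong_{\mathrm{gr}}L(F_0)^n$, and so $L(E_0)\cong_{\mathrm{gr}}L(F_0)$ by simplicity.
\end{proof}

Finally, we record what Theorem \ref{mainmat} says about Williams' problem. We refer to \cite[Chapter 7]{LM} for the terminology. An automorphism of a shift of finite type is inert if it acts trivially on the dimension group.

\begin{corol}\label{dyn}
Two essential nonnegative integer matrices $A,B$ are shift equivalent if and only if there are a nonnegative integer matrix $C$ and a permutation matrix $P$ such that $PC=CP$, $PC^k=C^k$ for some $k$, $C$ is strong shift equivalent to $A$, and $CP$ is strong shift equivalent to $B$. In that case, for every sufficiently large prime $p$ one can take $P^p=I$, and the edge shift $(X_A,\sigma_A)$ has an inert automorphism $\varphi$ such that $\varphi^p=\id$ and $(X_A,\varphi\circ\sigma_A)$ is conjugate to $(X_B,\sigma_B)$.
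\end{corol}
\begin{proof}
Given $C$ and $P$, we may take $k\ge1$, and then $(C^k,C^k)$ is a shift equivalence between $C$ and $CP$. Conversely, a shift equivalence gives an isomorphism of ordered modules $\D(tA)\to\D(tB)$ \cite[Theorem 7.5.8]{LM}. Take $(N,P)$ from Theorem \ref{mainmat}, and let $C$ be the adjacency matrix of the subdivision of $N$ into edges of length one. The symmetry extends to an automorphism $\pi$ of this graph, whose matrix we again call $P$. Inertness means that $(P-I)C^k=0$ for some $k$, and $CP$ is an adjacency matrix of the subdivision of $N^P$. The moves (R), (C) and (Z) induce conjugacies of the associated shifts \cite{BW}, so Williams' theorem gives the two strong shift equivalences. Let $\varphi$ be the automorphism of $X_C\cong X_A$ induced by $\pi$. The map $(x_i)\mapsto(\pi^ix_i)$ conjugates $\varphi\circ\sigma_C$ to $\sigma_{CP}$.
\end{proof}

\end{document}
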